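\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Kb}{{\overline{\mathcal K}}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\Cech}{{\check C}}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title{Finite type knot invariants and logarithmic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Voli\'c's theorem that the degree zero cohomology of the $2n$th stage of the algebraic Taylor tower for long knots is the space of type $n$ invariants. We cover configuration spaces in $\C\times\R$ by products of hyperplane complements and convex sets. The \v Cech complex of logarithmic forms on this cover splits the spectral sequence of the tower into its rows. No configuration space integrals, operad formality, or associators are used, and Kontsevich's theorem on weight systems is a consequence.
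\end{abstract}

\maketitle

\section{Introduction}

In this paper we return to the link between finite type knot theory and calculus of the embedding functor established by Voli\'c \cite{Vo}. We show that it follows from a classical fact about complements of complex hyperplanes.

Let $\Kb$ be the space of long knots in $\R^3$ modulo immersions. Its components are the framed long knots with even framing number. We take coefficients in any field of characteristic zero. Let $\V_n$ be the space of type $n$ invariants of $\Kb$, and let $\W_n$ be the space of weight systems of degree $n$. As recalled in \S\ref{S:FiniteType}, there is an elementary injection $\V_n/\V_{n-1}\hookrightarrow\W_n$.

The Taylor tower for $\Kb$ is modeled by a cosimplicial space $X^\bullet$ of configurations \cite{Si1,Si2,Vo}. The $r$th stage $T_r^*$ of the \emph{algebraic Taylor tower} is the total complex of normalized cochains on $X^0,\dots,X^r$. Evaluating a knot on tuples of points gives a map $ev^*\colon H^0(T_r^*)\to H^0(\Kb)$; see \S\ref{S:Model}. Our goal is the following result \cite[Theorem 1.2]{Vo}.

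\begin{thm}\label{T:Main}
For every $n\geq0$, the map $ev^*$ is an isomorphism from $H^0(T^*_{2n})=H^0(T^*_{2n+1})$ onto $\V_n$.
\end{thm}

As in \cite{Vo}, we use the cohomology spectral sequence of $X^\bullet$. The steps are
\begin{itemize}
\item $E_2=E_\infty$ \ (\S\ref{S:Collapse}),
\item $E_2^{-2n,2n}\cong\W_n$ \ (\S\ref{S:Diagonal}),
\item $ev^*$ embeds $E_\infty^{-2n,2n}$ in $\V_n/\V_{n-1}$ \ (\S\ref{S:Evaluation}).
\end{itemize}
A count of dimensions in \S\ref{S:Proofs} then gives Theorem \ref{T:Main}, along with Kontsevich's isomorphism $\V_n/\V_{n-1}\cong\W_n$ \cite{Ko}. The difficulty lies in the first step, which we prove in every bidegree. Its diagonal part is \cite[Theorem 1.3]{Vo}.

\begin{thm}\label{T:Collapse}
In characteristic zero, the cohomology spectral sequence of $X^\bullet$ collapses at $E_2$.
\end{thm}

The idea is that two points $(z,t)$ and $(z',t')$ of $\C\times\R$ are distinct exactly when $t<t'$, or $t>t'$, or $z\neq z'$. Choosing one alternative for each pair of points defines an open set of configurations, and this set is a hyperplane complement times a convex set. Cochains on it can be replaced by products of the closed forms $d\log(z_j-z_i)$. The number of factors in such a product is preserved by the \v Cech differential and by the cosimplicial maps. This extra grading separates the rows of the spectral sequence.

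Voli\'c obtained the collapse on the diagonal from Bott--Taubes integrals \cite{BT}, using their universality \cite{AF} and their extension to the tower \cite{Vo2}. Theorem \ref{T:Collapse} is due to Moriya \cite{Mo1} and Songhafouo Tsopm\'en\'e \cite{ST}, following Lambrechts, Turchin, and Voli\'c \cite{LTV} in higher dimensions. Their proofs rest on the relative formality of the little discs operad \cite{LV}. Boavida de Brito and Horel \cite{BH} derive the collapse from an action of the Grothendieck--Teichm\"uller group and an additivity theorem for little discs. Moriya \cite{Mo2} has also compared the $E_\infty$ page with Vassiliev's over any field, by way of Thom space models.

The closest argument to ours is that of \cite{BH}. It also draws weights from the first factor of $\R^2\times\R$ and uses that degree $2k$ has weight $k$; see \cite{BHK,CH} for related uses of weights. The combination of logarithmic forms with a height function comes from the Kontsevich integral \cite{Ko}, and configurations with only vertical collisions appear in \cite{Vo,Ma}. What we add is the \v Cech complex, which produces the weights directly. The second and third steps are results of \cite{Vo}, and we give short proofs of both. Beyond textbook algebraic topology, we use only the elementary injection above, the cohomology ring of configuration spaces, and the theorem of Arnold and Brieskorn stated in \S\ref{S:Log}.

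\section{Finite type invariants and weight systems}\label{S:FiniteType}

Write $\R^3=\C\times\R$, $e=(0,1)$, and $I=[0,1]$. We consider smooth immersions $f\colon I\to\R^3$ with $f(0)=0$, $f(1)=e$, and $f'(0)=f'(1)=e$, which take the interior of $I$ into the slab $\C\times(0,1)$. The unit tangent map is a weak equivalence from the space of these immersions to $\Omega S^2$.

Let $P$ be the contractible space of paths in $S^2$ starting at $e$. A \emph{lift} of $f$ is a map $\gamma\colon I\to P$ such that $\gamma(s)$ ends at $f'(s)/|f'(s)|$ and the paths $\gamma(0),\gamma(1)$ are constant. Then $\Kb$, the homotopy fiber of the inclusion of embeddings in immersions, is the space of pairs $(f,\gamma)$ with $f$ an embedding.

A pair $K=(f,\gamma)$ is an \emph{$m$-singular knot} if the only self-intersections of $f$ are $m$ double points $f(a_k)=f(b_k)$, $a_k<b_k$, each with independent tangent vectors. For $y\in Q=[-1,1]^m$ put
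\begin{equation}\label{E:Family}
f_y(s)=f(s)+\sum_k y_k\,\rho_k(s)\,f'(a_k)\times f'(b_k).
\end{equation}
Here $\rho_k$ is a bump function supported near $a_k$ and equal to a positive constant around $a_k$. If the $\rho_k$ are small enough, $f_y$ is an immersion whose double points are exactly the pairs $(a_k,b_k)$ with $y_k=0$. Extend $\gamma$ to a continuous family of lifts $\gamma_y$, and set
$$
K_y=(f_y,\gamma_y),\qquad [K]=\sum_{y\in\{\pm1\}^m}y_1\cdots y_m\,[K_y]\in H_0(\Kb).
$$

\begin{definition}
An invariant $V\in H^0(\Kb)$ belongs to $\V_n$ if $V[K]=0$ for all $(n+1)$-singular knots $K$.
\end{definition}

A \emph{chord diagram of degree $n$} is a partition of $\{1,\dots,2n\}$ into pairs. The points $a_k,b_k$ of an $n$-singular knot, in their order on $I$, determine such a diagram, and every diagram occurs in this way.

Choose distinct $i,j,k\in\{1,\dots,2n-1\}$ and a pairing $\beta$ of the remaining elements. Split $j$ into consecutive points $j'<j''$, and let $D_{ijk}$ be the diagram formed by $\{i,j'\}$, $\{j'',k\}$, and $\beta$. For a function $w$ on diagrams, put
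$$
w_{ijk}=w(D_{ijk})-w(D_{kji}).
$$
The \emph{four-term relation} says that for all these choices
\begin{equation}\label{E:4T}
w_{ijk}=w_{jki}=w_{kij}.
\end{equation}
The functions satisfying it form the finite-dimensional space $\W_n$. We need only the easy half of the fundamental theorem of the subject; see \cite{BN} and \cite[Chapters 3 and 4]{CDM}.

\begin{prop}\label{P:Easy}
If $V\in\V_n$ and $K$ is $n$-singular, then $V[K]$ depends only on the chord diagram of $K$, and the resulting function satisfies \eqref{E:4T}. Hence $\V_0$ consists of the constants, and $\V_n/\V_{n-1}$ injects into $\W_n$.
\end{prop}

\begin{rem}
Lifts do not affect the usual proof. They can be carried along isotopies and crossing changes. Two lifts of the same $f$ differ by an element of $\pi_2S^2$, and a generator of this group is realized by changing the crossing in a small kink.
\end{rem}

\section{Logarithmic forms}\label{S:Log}

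The following theorem is due to Arnold \cite{Ar} for the braid arrangement and to Brieskorn \cite{Br} in general. A textbook proof is in \cite[Chapters 3 and 5]{OT}. In this section all coefficients are complex.

\begin{thm}\label{T:Brieskorn}
Let $\ell_1,\dots,\ell_N$ be nonzero linear forms on $\C^p$, and let $M$ be the set where none of them vanishes. Let $\Lambda^*M$ be the unital $\C$-algebra of differential forms generated by the $d\ell_a/\ell_a$. Then the inclusion of $\Lambda^*M$, with zero differential, in the de Rham complex $\Omega^*M$ is a quasi-isomorphism.
\end{thm}

Let $F(p)$ be the space of $p$ distinct points $x_i=(z_i,t_i)$ in $\C\times(0,1)$. Let $\alpha_{ij}\in H^2(F(p))$ be the pullback of the generator of $H^2(S^2)$ by the direction of $x_j-x_i$. Over any field, $H^*(F(p))$ is the commutative algebra generated by these classes, subject to
\begin{equation}\label{E:Relations}
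\alpha_{ji}=-\alpha_{ij},\qquad \alpha_{ij}^2=0,\qquad
\alpha_{ij}\alpha_{jk}+\alpha_{jk}\alpha_{ki}+\alpha_{ki}\alpha_{ij}=0
\end{equation}
for distinct $i,j,k$ \cite{Co}.

Cover $\R^3\setminus\{0\}$ by the three sets
$$
R^+=\{t>0\},\qquad R^0=\{z\neq0\},\qquad R^-=\{t<0\}.
$$
A \emph{labeling} $\phi$ assigns a symbol $\phi_{ij}\in\{+,0,-\}$ to each pair $1\leq i<j\leq p$. The open sets
$$
F_\phi=\{x\in F(p): x_j-x_i\in R^{\phi_{ij}}\text{ for all }i<j\}
$$
cover $F(p)$. For a finite sequence $\Phi$ of labelings, let $F_\Phi$ be the intersection of the corresponding sets. Each condition involves only the $z_i$ or only the $t_i$, and together they force the points to be distinct. Therefore
$$
F_\Phi=M_\Phi\times B_\Phi.
$$
Here $B_\Phi\subset(0,1)^p$ is convex, and $M_\Phi\subset\C^p$ is the complement of those hyperplanes $z_i=z_j$ for which some member of $\Phi$ has $\phi_{ij}=0$.

Given cochain complexes $S_\Phi$ with compatible restriction maps, let $\Cech(S_\Phi)$ be their total \v Cech complex. In \v Cech degree $a$ it is the product of the $S_\Phi$ over all sequences of length $a+1$ with $F_\Phi\neq\emptyset$, repetitions allowed. Since logarithmic forms are closed, we have a direct sum of complexes
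$$
A_p=\Cech(\Lambda^*M_\Phi)=\bigoplus_kA_p(k),
$$
where $A_p(k)$ consists of the cochains whose values are $k$-forms.

\begin{prop}\label{P:Pure}
The cohomology of $A_p(k)$ is concentrated in total degree $2k$.
\end{prop}

\begin{proof}
Pulling forms back from $M_\Phi$ to $F_\Phi$ makes $A_p$ a subalgebra of the \v Cech--de Rham algebra $\Cech(\Omega^*F_\Phi)$, whose cohomology ring is $H^*(F(p))$ \cite[\S\S8 and 14]{BTu}. The inclusion is a quasi-isomorphism by Theorem \ref{T:Brieskorn}. Thus
$$
H^*(F(p))=\bigoplus_kH^*(A_p(k)),\qquad A_p(k)\cdot A_p(l)\subset A_p(k+l).
$$

The sets $R^+$ and $R^-$ are disjoint and contractible. By Mayer--Vietoris, $H^2(\R^3\setminus\{0\})$ is generated by the alternating \v Cech $1$-cocycle which is $dz/z$ on $R^0\cap R^+$ and zero on $R^0\cap R^-$. The map $x_j-x_i$ takes $F_\phi$ into $R^{\phi_{ij}}$ and pulls this cocycle back to an element of $A_p(1)$. Hence $\alpha_{ij}\in H^2(A_p(1))$.

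Products of $k$ such classes span $H^{2k}(F(p))$, so $H^{2k}(F(p))\subset H^*(A_p(k))$. These subspaces already add up to $H^*(F(p))$, so each inclusion is an equality.
\end{proof}

\section{A cosimplicial model and the algebraic tower}\label{S:Model}

\subsection{Configurations with tangential data}

\begin{definition}
Let $X^p$ be the space of tuples $(x_i,\gamma_i,u_{ij})$, $0\leq i\leq j\leq p+1$, where
$$
x_i=(z_i,t_i)\in\big(\C\times(0,1)\big)\cup\{0,e\},\qquad \gamma_i\in P,\qquad u_{ij}\in S^2,
$$
subject to the following conditions:
\begin{enumerate}
\item $x_0=0$, $x_{p+1}=e$, and the paths $\gamma_0,\gamma_{p+1}$ are constant;
\item $\gamma_i$ ends at $u_{ii}$, and $x_j-x_i=|x_j-x_i|\,u_{ij}$;
\item if $x_i=x_j$, then $x_k=x_i$ and $u_{kl}=u_{ii}$ for all $i\leq k\leq l\leq j$.
\end{enumerate}
Let $Y^p\subset X^p$ be the subspace where all $\gamma_i$ are constant.
\end{definition}

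Morphisms $[p]\to[q]$ of the simplex category correspond to nondecreasing maps $\theta\colon\{0,\dots,q+1\}\to\{0,\dots,p+1\}$ which preserve both endpoints. They act by
\begin{equation}\label{E:Reindex}
(x_i,\gamma_i,u_{ij})\longmapsto(x_{\theta i},\gamma_{\theta i},u_{\theta i,\theta j}),
\end{equation}
so that $Y^\bullet\subset X^\bullet$ are cosimplicial spaces. The coface $\partial^l$ doubles the $l$th point, and each codegeneracy forgets a point.

\begin{rem}
Without the $\gamma_i$, this is the model with tangent vectors of \cite[\S5.1]{Vo}. Adding the $\gamma_i$ forms the homotopy fiber over the tangent vectors, as in \cite[\S5.3]{Vo}, and $Y^\bullet$ is the version with a fixed doubling direction. Voli\'c uses based knots in $S^3$, while we use a slab in the manner of \cite{Si1}. Gluing the two faces of the slab and placing the resulting open solid torus in $S^3$ gives a levelwise equivalence between the two conventions, compatible with evaluation.
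\end{rem}

The next lemma adapts the argument for separating points in \cite[\S5.2]{Vo}.

\begin{lemma}\label{L:Separate}
Let $U$ be an open subset of $X^p$ or of $Y^p$, and let $U^\circ\subset U$ be the set where $x_0,\dots,x_{p+1}$ are distinct. Then $U^\circ\to U$ is a weak equivalence.
\end{lemma}

\begin{proof}
Put $v_i=(i-(p+1)t_i)\,u_{ii}$, so that $v_0=v_{p+1}=0$. For $\epsilon>0$, replace $x_i$ by $x_i+\epsilon v_i$ and keep $\gamma_i$. For $i<j$, replace $u_{ij}$ by the direction of the new difference
$$
|x_j-x_i|\,u_{ij}+\epsilon(v_j-v_i).
$$
At a tuple with $x_i=x_j$ we have $v_j-v_i=(j-i)u_{ij}$. Near that tuple, the new difference is therefore nonzero and its direction is close to $u_{ij}$, uniformly in $\epsilon>0$. The cases $i=0$ and $j=p+1$ show that points near $0$ or $e$ end up inside the slab when $\epsilon$ is small.

We obtain a continuous map from a neighborhood of $U\times\{0\}$ in $U\times[0,\infty)$ to $U$. It is the identity for $\epsilon=0$ and takes values in $U^\circ$ for $\epsilon>0$. By compactness, it deforms any map $(D^a,\partial D^a)\to(U,U^\circ)$ into $U^\circ$ through maps of pairs.
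\end{proof}

Since $(Y^p)^\circ=F(p)$ and $(X^p)^\circ=F(p)\times P^p$, the inclusions $F(p)\subset Y^p\subset X^p$ are weak equivalences.

\subsection{The stages and the evaluation map}\label{S:Stages}

Let $C_*$ denote normalized singular chains. For a cosimplicial chain complex $S^\bullet$, let $N^pS\subset S^p$ be the intersection of the kernels of the codegeneracies. It is a natural direct summand of $S^p$. Let $\Tot^rS$ be the total complex of $N^0S\to\dots\to N^rS$, with $q$-chains of $N^pS$ in degree $q-p$. The functor $\Tot^r$ takes levelwise quasi-isomorphisms to quasi-isomorphisms, and its last column $N^rS$ is a subcomplex.

\begin{definition}
Let $T_*^r=\Tot^rC_*X^\bullet$, and let $T_r^*$ be the dual complex.
\end{definition}

The filtration $T_0^*\subset T_1^*\subset\cdots$ gives the cohomology spectral sequence. Its term $E_1^{-p,q}=H^{q-p}(T_p^*/T_{p-1}^*)$ is the quotient of $H^q(X^p)$ by the images of the codegeneracies, and $d_1=\sum_l(-1)^l(\partial^l)^*$.

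The simplices $\Delta^p=\{0=s_0\leq\dots\leq s_{p+1}=1\}$ form a cosimplicial space by the rule \eqref{E:Reindex}. Setting $x_i=f(s_i)$ and $\gamma_i=\gamma(s_i)$ determines the $u_{ij}$ and defines a cosimplicial map
$$
ev\colon\Kb\times\Delta^\bullet\longrightarrow X^\bullet.
$$
For any space or pair $Z$, projection to the constant cosimplicial object $Z$ identifies the homology of $\Tot^rC_*(Z\times\Delta^\bullet)$ with $H_*(Z)$. A cycle $\zeta$ corresponds to $\sum_{p\leq r}\pm\,\zeta\times\Delta^p$. We thus get maps $ev_*\colon H_0(\Kb)\to H_0(T_*^r)$, compatible as $r$ varies, and their duals are the maps $ev^*$.

\section{Finite type invariants and the algebraic tower}

\subsection{Splitting the spectral sequence}\label{S:Collapse}

We first extend the cover of \S\ref{S:Log} to the cosimplicial space.

\begin{proof}[Proof of Theorem \ref{T:Collapse}]
The complexes $T_*^r$ are obtained from those over $\Q$ by extension of scalars, so it suffices to treat complex coefficients. We may also replace $X^\bullet$ by $Y^\bullet$. Consider the open subsets
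$$
U_{ij}^+=\{u_{ij}\cdot e>0\},\qquad U_{ij}^0=\{z_i\neq z_j\},\qquad U_{ij}^-=\{u_{ij}\cdot e<0\}
$$
of $Y^p$. They cover it, because in $Y^p$ the equation $z_i=z_j$ forces $u_{ij}=\pm e$. If $i=j$, $i=0$, or $j=p+1$, then $U_{ij}^+=Y^p$, and we extend every labeling by setting $\phi_{ij}=+$ in these cases.

The sets $U_\phi=\bigcap_{i\leq j}U_{ij}^{\phi_{ij}}$ cover $Y^p$, and their intersections satisfy $U_\Phi^\circ=F_\Phi=M_\Phi\times B_\Phi$. By Lemma \ref{L:Separate}, $U_\Phi$ is nonempty exactly when $F_\Phi$ is, and in that case $z\colon U_\Phi\to M_\Phi$ is a weak equivalence. We therefore have quasi-isomorphisms
\begin{equation}\label{E:Zigzag}
C^*Y^p\longrightarrow\Cech(C^*U_\Phi)\longleftarrow\Cech(C^*M_\Phi)
\longrightarrow\Cech(C^*_{sm}M_\Phi)\longleftarrow A_p.
\end{equation}
The first is the Mayer--Vietoris map of an open cover, the second is $z^*$, and the third restricts cochains to smooth simplices. The last is the de Rham map, which is a quasi-isomorphism by Theorem \ref{T:Brieskorn}.

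Now let $\theta$ be a cosimplicial operator as in \eqref{E:Reindex}. The rule $(\theta\phi)_{ij}=\phi_{\theta i,\theta j}$ makes labelings into a cosimplicial set, and $\theta$ maps $U_\Phi$ into $U_{\theta\Phi}$. Since $z_0=z_{p+1}=0$, it acts linearly on the coordinates $z$, taking $M_\Phi$ into $M_{\theta\Phi}$. It pulls a generator $d\log(z_j-z_i)$ of $\Lambda^*M_{\theta\Phi}$ back to the generator $d\log(z_{\theta j}-z_{\theta i})$ of $\Lambda^*M_\Phi$. Hence the formula $(\theta^*c)_\Phi=\theta^*(c_{\theta\Phi})$ makes \eqref{E:Zigzag} a diagram of simplicial cochain complexes, and it preserves each summand $A_\bullet(k)$.

From $E_1$ on, our spectral sequence is thus the direct sum of those of the $A_\bullet(k)$. By Proposition \ref{P:Pure}, the $k$th summand lies in the single row $q=2k$. Every differential after $d_1$ changes the row, so it is zero.
\end{proof}

\subsection{Weight systems on the diagonal}\label{S:Diagonal}

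View a monomial in the $\alpha_{ij}$ as a graph on $\{1,\dots,p\}$. The images of the codegeneracies are spanned by the graphs with an isolated vertex, and the relations \eqref{E:Relations} respect the partition of the vertices into connected components. So $E_1^{-p,2n}$ is presented by the graphs with $n$ edges and no isolated vertex, modulo these relations. In particular, $E_1^{-p,q}=0$ if $q<p$ or if $q$ is odd.

Since $E_1$ vanishes in negative total degree, there is an exact sequence
\begin{equation}\label{E:Leading}
0\longrightarrow H^0(T_{p-1}^*)\longrightarrow H^0(T_p^*)\longrightarrow E_1^{-p,p},
\end{equation}
and the image of the last map is $E_\infty^{-p,p}$. We call the image of a class its \emph{leading term}. Taking $p$ odd gives $H^0(T^*_{2n})=H^0(T^*_{2n+1})$.

For a word in distinct elements of an ordered set, let $\sgn$ be $-1$ to the number of inversions. Then $E_1^{-2n,2n}$ has a basis indexed by chord diagrams $D=\{\{i_1,j_1\},\dots,\{i_n,j_n\}\}$, namely
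$$
\alpha_D=\sgn(i_1j_1\cdots i_nj_n)\,\alpha_{i_1j_1}\cdots\alpha_{i_nj_n}.
$$
This class does not depend on how the chords are ordered or oriented. The following computation goes back to \cite[\S6.1]{Vo}; see also \cite{Tu}.

\begin{prop}\label{P:E2}
The class $\sum_Dw(D)\alpha_D$ is killed by $d_1$ if and only if $w\in\W_n$. Hence $E_2^{-2n,2n}\cong\W_n$.
\end{prop}

\begin{proof}
The map $(\partial^l)^*$ identifies the vertices $l$ and $l+1$. Terms in which this creates a loop vanish, since $u_{ll}$ factors through $P$. The two outer cofaces contribute nothing, since $u_{0j}$ and $u_{i,p+1}$ take values in a hemisphere.

A graph in $E_1^{-(2n-1),2n}$ consists of a path on three vertices $i,j,k$ and a pairing $\beta$ of the others. Write $\beta$ as a word, and let $\pi_\beta$ be the corresponding product of generators. For fixed $\{i,j,k\}$ and $\beta$, the only relation among the three monomials
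$$
\alpha_{ij}\alpha_{jk}\pi_\beta,\qquad\alpha_{jk}\alpha_{ki}\pi_\beta,\qquad\alpha_{ki}\alpha_{ij}\pi_\beta
$$
is that their sum is zero.

In $d_1\sum w(D)\alpha_D$, the first monomial arises only from $(-1)^j(\partial^j)^*$ and the diagrams $D_{ijk}$ and $D_{kji}$. Since
$$
\sgn(i\,j'j''k\,\beta)=\sgn(i\,k\,\beta)=(-1)^j\sgn(i\,j\,k\,\beta),
$$
its coefficient is $\sgn(ijk\beta)\,w_{ijk}$. The sign is unchanged by cyclic permutations of $i,j,k$. So the three coefficients agree exactly when \eqref{E:4T} holds.
\end{proof}

\subsection{Evaluation on singular knots}\label{S:Evaluation}

We will use an iterated Mayer--Vietoris boundary. Let $O_1,\dots,O_m$ be open subsets of a space $Z$. Let $G_*$ be the total complex of the cube of complexes $C_*(\bigcap_{k\in S}O_k)$, $S\subset\{1,\dots,m\}$. The term for $S$ is shifted up by $|S|$, and the empty intersection is $Z$. Projection to the two extreme terms gives natural maps
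\begin{equation}\label{E:MV}
C_*\big(Z,\textstyle\bigcup O_k\big)\longleftarrow G_*\longrightarrow C_{*-m}\big(\bigcap O_k\big).
\end{equation}
The left one is a quasi-isomorphism by Mayer--Vietoris, so we get a map
$$
\mu\colon H_*\big(Z,\textstyle\bigcup O_k\big)\longrightarrow H_{*-m}\big(\bigcap O_k\big).
$$
For example, let $Z=J_1\times\dots\times J_m$ be a product of closed balls, and let $O_k$ be the set where the $k$th coordinate is not the center. The cycle $\sum_S\pm\prod_{k\in S}\partial J_k\times\prod_{k\notin S}J_k$ of $G_*$ shows that
\begin{equation}\label{E:Balls}
\mu[J_1\times\dots\times J_m]=\pm[\partial J_1\times\dots\times\partial J_m].
\end{equation}
If $Z$ and the $O_k$ are cosimplicial, applying $\Tot^r$ to \eqref{E:MV} defines $\mu$ on the homology of the total complexes as well.

\begin{prop}\label{P:Singular}
Let $K$ be an $m$-singular knot with chord diagram $D$, where $m\geq1$.
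\begin{enumerate}
\item If $r<2m$, then $ev_*[K]=0$ in $H_0(T_*^r)$.
\item If $h\in H^0(T_{2m}^*)$ has leading term $\sum_{D'}w(D')\alpha_{D'}$, then $(ev^*h)[K]=\pm w(D)$.
\end{enumerate}
\end{prop}

\begin{proof}
Take the family $K_y$, $y\in Q$, from \eqref{E:Family}. Let $Z^p=Q\times\Delta^p$, and let $O_k^p$ be the complement of the closed set
$$
\Sigma_k^p=\{(y,s): y_k=0\text{ and both $a_k$ and $b_k$ occur among the $s_i$}\}.
$$
The $O_k^\bullet$ are cosimplicial subspaces. On $\bigcap O_k^p$ the immersion $f_y$ is injective on the set of the $s_i$, so evaluation defines a cosimplicial map $\bigcap O_k^\bullet\to X^\bullet$.

Let $\xi$ be the class of $\sum_{p\leq r}\pm\,Q\times\Delta^p$ in the homology of $\Tot^rC_*(Z^\bullet,\bigcup O_k^\bullet)$. It comes from the analogous class for the smaller open sets $\{y_k\neq0\}\subset O_k^\bullet$. For those sets we may project away $\Delta^\bullet$ as in \S\ref{S:Stages}. By \eqref{E:Balls}, $\mu$ then takes the class to the alternating sum of the corners of $Q$, up to sign. Naturality of $\mu$ gives
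$$
ev_*[K]=\pm\,ev_*\mu(\xi).
$$

A point of $\bigcap\Sigma_k^p$ has all $2m$ numbers $a_k,b_k$ among its coordinates $s_1,\dots,s_p$. So $\bigcup O_k^p=Z^p$ for $p<2m$. If $r<2m$, the complex containing $\xi$ is therefore zero, which proves (1).

If $r=2m$, this complex consists of its last column $C_*(Z^{2m},Z^{2m}\setminus\{c\})$, where $c$ is the unique point of $\bigcap\Sigma_k^{2m}$. The point $c$ is interior, and $\xi$ is a local orientation class there. We can thus represent $\xi$ by a product $J_1\times\dots\times J_m$ of small $3$-balls centered at $c$. Here $J_k$ has coordinates $(y_k,s_i,s_j)$, where $\{i,j\}$ is the $k$th chord of $D$, and $\Sigma_k^{2m}$ meets the product exactly where this coordinate triple is the center of $J_k$. By \eqref{E:Balls}, $\mu(\xi)$ comes from the class $\pm[\partial J_1\times\dots\times\partial J_m]$ in the last column. So $(ev^*h)[K]$ is, up to sign, the value of the leading term of $h$ on this product of spheres.

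If $\{i,j\}$ is not a chord of $D$, then $u_{ij}$ extends over the product of balls, so $\alpha_{ij}$ pulls back to zero. If it is the $k$th chord, then $f_y(s_j)-f_y(s_i)$ depends only on $(y_k,s_i,s_j)$ and has a nondegenerate zero at the center of $J_k$. Hence $u_{ij}$ has degree $\pm1$ on $\partial J_k$. The value of $\alpha_{D'}$ on the product of spheres is therefore $\pm1$ if $D'=D$ and $0$ otherwise. This proves (2).
\end{proof}

\subsection{Proof of the main theorem}\label{S:Proofs}

\begin{proof}[Proof of Theorem \ref{T:Main}]
By Proposition \ref{P:Singular}(1) with $m=n+1$, the map $ev^*$ takes $H^0(T_{2n}^*)=H^0(T_{2n+1}^*)$ into $\V_n$. For $n=0$ it is an isomorphism, since $X^0$ is a point and $\V_0$ consists of the constants. For $n\geq1$, consider
$$
\W_n\cong E_2^{-2n,2n}=E_\infty^{-2n,2n}\cong
\frac{H^0(T_{2n}^*)}{H^0(T_{2n-1}^*)}
\xrightarrow{\ ev^*\ }\frac{\V_n}{\V_{n-1}}\hookrightarrow\W_n.
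$$
The identifications are Proposition \ref{P:E2}, Theorem \ref{T:Collapse}, and \eqref{E:Leading}, and the last map is that of Proposition \ref{P:Easy}.

By Proposition \ref{P:Singular}(2), a class with nonzero leading term is nonzero on some $n$-singular knot. The arrow $ev^*$ is therefore injective. Since $\W_n$ is finite-dimensional, both arrows are isomorphisms. Induction on $n$ and the five lemma now show that $ev^*\colon H^0(T_{2n}^*)\to\V_n$ is an isomorphism.
\end{proof}

The bijectivity of the last arrow is Kontsevich's theorem, which was not used along the way.

\subsection{Some further remarks and questions}

\begin{itemize}
\item The proof of Theorem \ref{T:Collapse} also applies to $\C\times\R^{d-2}$ for $d>3$, the case treated in \cite{LTV}. One covers $\R^d\setminus\{0\}$ by $\{z\neq0\}$ and the $2(d-2)$ open half-spaces given by the real coordinates. The nerve of this cover is a cone, so the generator of $H^{d-1}$ is represented by a \v Cech cocycle of logarithmic $1$-forms. The $k$th summand then lies in the row $(d-1)k$.

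\item Characteristic zero is used only for Theorem \ref{T:Collapse}. Over any field, the remaining steps show that $ev^*$ embeds $H^0(T_{2n}^*)$ in $\V_n$. A computer calculation of Marino and Salvatore \cite{MS} finds that the full spectral sequence does not collapse at $E_2$ over $\mathbb F_2$.

\item Over $\C$, the summands $A_\bullet(k)$ determine a splitting $\V_n\cong\bigoplus_{k\leq n}\W_k$. Is it the one given by a suitable normalization of the framed Kontsevich integral?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AF} D. Altschuler and L. Freidel, \emph{Vassiliev knot invariants and Chern--Simons perturbation theory to all orders}, Comm. Math. Phys. 187 (1997), 261--287.

\bibitem{Ar} V. I. Arnold, \emph{The cohomology ring of the colored braid group}, Mat. Zametki 5 (1969), 227--231.

\bibitem{BN} D. Bar-Natan, \emph{On the Vassiliev knot invariants}, Topology 34 (1995), 423--472.

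\bibitem{BH} P. Boavida de Brito and G. Horel, \emph{Galois symmetries of knot spaces}, Compos. Math. 157 (2021), 997--1021.

\bibitem{BHK} P. Boavida de Brito, G. Horel, and D. Kosanovi\'c, \emph{An algebro-geometric model for the configuration category}, arXiv:2411.06934.

\bibitem{BT} R. Bott and C. Taubes, \emph{On the self-linking of knots}, J. Math. Phys. 35 (1994), 5247--5287.

\bibitem{BTu} R. Bott and L. Tu, \emph{Differential forms in algebraic topology}, Grad. Texts in Math. 82, Springer, 1982.

\bibitem{Br} E. Brieskorn, \emph{Sur les groupes de tresses}, S\'eminaire Bourbaki, Exp. 401, Lecture Notes in Math. 317, Springer, 1973, 21--44.

\bibitem{CDM} S. Chmutov, S. Duzhin, and J. Mostovoy, \emph{Introduction to Vassiliev knot invariants}, Cambridge Univ. Press, 2012.

\bibitem{CH} J. Cirici and G. Horel, \emph{Mixed Hodge structures and formality of symmetric monoidal functors}, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020), 1071--1104.

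\bibitem{Co} F. Cohen, \emph{The homology of $\mathcal C_{n+1}$-spaces, $n\geq0$}, in The homology of iterated loop spaces, Lecture Notes in Math. 533, Springer, 1976.

\bibitem{Ko} M. Kontsevich, \emph{Vassiliev's knot invariants}, Adv. Soviet Math. 16, Part 2 (1993), 137--150.

\bibitem{LTV} P. Lambrechts, V. Turchin, and I. Voli\'c, \emph{The rational homology of spaces of long knots in codimension $>2$}, Geom. Topol. 14 (2010), 2151--2187.

\bibitem{LV} P. Lambrechts and I. Voli\'c, \emph{Formality of the little $N$-disks operad}, Mem. Amer. Math. Soc. 230 (2014), no. 1079.

\bibitem{Ma} A. Marino, \emph{A Fox--Neuwirth basis for the Sinha spectral sequence}, arXiv:2505.22958.

\bibitem{MS} A. Marino and P. Salvatore, \emph{Non collapse of the Sinha spectral sequence for knots in $\R^3$}, arXiv:2504.16785.

\bibitem{Mo1} S. Moriya, \emph{Multiplicative formality of operads and Sinha's spectral sequence for long knots}, Kyoto J. Math. 55 (2015), 17--27.

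\bibitem{Mo2} S. Moriya, \emph{Embedding calculus and Vassiliev spectral sequence}, arXiv:2509.23766.

\bibitem{OT} P. Orlik and H. Terao, \emph{Arrangements of hyperplanes}, Grundlehren Math. Wiss. 300, Springer, 1992.

\bibitem{Si1} D. Sinha, \emph{Operads and knot spaces}, J. Amer. Math. Soc. 19 (2006), 461--486.

\bibitem{Si2} D. Sinha, \emph{The topology of spaces of knots: cosimplicial models}, Amer. J. Math. 131 (2009), 945--980.

\bibitem{ST} P. A. Songhafouo Tsopm\'en\'e, \emph{Formality of Sinha's cosimplicial model for long knots spaces and the Gerstenhaber algebra structure of homology}, Algebr. Geom. Topol. 13 (2013), 2193--2205.

\bibitem{Tu} V. Turchin, \emph{On the other side of the bialgebra of chord diagrams}, J. Knot Theory Ramifications 16 (2007), 575--629.

\bibitem{Vo} I. Voli\'c, \emph{Finite type knot invariants and calculus of functors}, Compos. Math. 142 (2006), 222--250; arXiv:math/0401440.

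\bibitem{Vo2} I. Voli\'c, \emph{Configuration space integrals and Taylor towers for spaces of knots}, Topology Appl. 153 (2006), 2893--2904.

\end{thebibliography}

\end{document}
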